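\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pc}{\mathcal{P}_{c}}
\newcommand{\Pac}{\mathcal{P}_{ac}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dini}{\underline{\partial}_t}
\title[A sharp comparison principle for the CMAF]{A sharp comparison principle for the pluripotential complex Monge-Amp\`ere flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine how much regularity in time is needed in the comparison principle for pluripotential complex Monge-Amp\`ere flows. Let the right-hand side be given by any Radon measure on any bounded domain, and let the potentials be bounded and absolutely continuous in time. We prove that the principle holds if the supersolution $v$ satisfies $\exp\Phi((\partial_tv)^-)\in L^1_{loc}$ for a non-decreasing $\Phi$ with $\int^\infty ds/\Phi(s)<\infty$. For every $\Phi$ with divergent integral, comparison and uniqueness fail, in every dimension and for smooth data. We also find the exact threshold for conditions on $|\partial_tv|$, where the critical growth is $s^{1/2}e^{s}$.
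\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to find the exact time regularity under which the comparison principle holds for pluripotential complex Monge-Amp\`ere flows. The principle was proved by Guedj, Lu and Zeriahi \cite{GLZ21a} for positive $L^p$ densities, and Kang \cite{Ka25b} extended it to measures which may be singular. In both works the potentials are Lipschitz in time and the supersolution is moreover semi-concave. The equation itself only requires a time derivative. We prove the principle under an integrability condition on the time derivative of the supersolution, and we show that this condition is optimal.

We begin with the setting. Let $\Omega\Subset\mathbb{C}^n$ be a bounded domain, $0<T<+\infty$ and $\Omega_T=(0,T)\times\Omega$. Let $\mu$ be a positive Radon measure on $\Omega$. Let $F:\Omega_T\times\mathbb{R}\to\mathbb{R}$ be a Borel function such that, for each bounded interval $J$,
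\begin{itemize}
\item $F$ is bounded on $\Omega_T\times J$,
\item there is $L\geq0$ such that $r\mapsto F(t,z,r)+Lr$ is non-decreasing on $J$ for all $(t,z)\in\Omega_T$.
\end{itemize}
The flow is
\begin{align}\label{flow}
dt\wedge(dd^cu)^n=e^{\partial_tu+F(t,z,u)}dt\wedge d\mu\quad\text{in }\Omega_T.
\end{align}
We write $u_t=u(t,\cdot)$, $x^{\pm}=\max(\pm x,0)$ and $dV=(dd^c|z|^2)^n$. We denote by $\Pac(\Omega_T)$ the set of bounded functions $u$ on $\Omega_T$ such that
\begin{itemize}
\item $u_t\in PSH(\Omega)$ for every $t\in(0,T)$,
\item $u(\cdot,z)$ is continuous for every $z$, and locally absolutely continuous in $(0,T)$ for $\mu$-a.e. $z$.
\end{itemize}
For such $u$ the derivative $\partial_tu$ exists $dt\wedge d\mu$-a.e., and both sides of (\ref{flow}) are positive Borel measures. We call $u$ a \textit{subsolution} if $\geq$ holds in (\ref{flow}), and a \textit{supersolution} if $\leq$ holds. The class $\mathcal{P}(\Omega_T)\cap L^\infty(\Omega_T)$ of \cite{GLZ21a,Ka25b} consists of those $u\in\Pac(\Omega_T)$ which are Lipschitz in $t$ on compact subintervals of $(0,T)$, uniformly in $z$. We say that $u$ has \textit{Cauchy-Dirichlet data} $h$ if
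\begin{align}\label{data}
\begin{cases}
\lim_{(t,z)\to(\tau,\zeta)}u(t,z)=h(\tau,\zeta)\text{ for all }(\tau,\zeta)\in[0,T)\times\partial\Omega,\\
\lim_{t\to0+}u_t=h(0,\cdot)\text{ in }L^1(\Omega,d\mu).
\end{cases}
\end{align}
The result which we improve is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Ka25b}}]\label{kang}
Suppose that $\Omega$ is strictly pseudoconvex and that $\mu\leq(dd^c\varphi)^n$ for a bounded plurisubharmonic $\varphi$ tending to $0$ at $\partial\Omega$. Suppose that $F$ is continuous, increasing in $r$, and locally uniformly Lipschitz and semi-convex in $(t,r)$. Let $u,v\in\mathcal{P}(\Omega_T)\cap L^\infty(\Omega_T)$ be a subsolution and a supersolution with Cauchy-Dirichlet data $h_1\leq h_2$, whose initial values are plurisubharmonic and compatible with the lateral values. If $u$ and $v$ are locally uniformly semi-concave in $t$, and $t|\partial_th_1|$ is bounded on $(0,T)\times\partial\Omega$, then $u\leq v$.
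\end{theorem}

By a \textit{weight} we mean a non-decreasing function $[0,\infty)\to(0,\infty)$. We consider two conditions on $v\in\Pac(\Omega_T)$.
\begin{enumerate}
\item[(A)] There is a weight $\Phi$ such that
\begin{align*}
\int_1^\infty\frac{ds}{\Phi(s)}<\infty\quad\text{and}\quad e^{\Phi((\partial_tv)^-)}\in L^1_{loc}(\Omega_T,dt\wedge d\mu).
\end{align*}
\item[(B)] There is a weight $W$ such that
\begin{align*}
\int_1^\infty\frac{W(s)}{s^{3/2}}\,ds=\infty\quad\text{and}\quad W(|\partial_tv|)e^{|\partial_tv|}\in L^1_{loc}(\Omega_T,dt\wedge d\mu).
\end{align*}
\end{enumerate}
Both hold when $v\in\mathcal{P}(\Omega_T)\cap L^\infty(\Omega_T)$. Our main result is stated for the general $\Omega$, $\mu$ and $F$ fixed above.

\begin{theorem}\label{main}
Let $u,v\in\Pac(\Omega_T)$. Assume that
\begin{enumerate}
\item[(a)] $u$ is a subsolution and $v$ is a supersolution of (\ref{flow}),
\item[(b)] at each $(\tau,\zeta)\in[0,T)\times\partial\Omega$, the function $v$ has a limit $h(\tau,\zeta)$, and $\limsup_{(t,z)\to(\tau,\zeta)}u(t,z)\leq h(\tau,\zeta)$,
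\item[(c)] $\liminf_{t\to0+}(u(t,z)-v(t,z))\leq0$ for $\mu$-a.e. $z\in\Omega$,
\item[(d)] $v$ satisfies (A) or (B).
\end{enumerate}
Then $u\leq v$ in $\Omega_T$.
\end{theorem}

One would like to drop (d) altogether. This is impossible, and in fact neither of the two integral conditions can be relaxed.

\begin{theorem}\label{sharp}
Let $n\geq1$, let $\Omega$ be the unit ball, $\mu=dV$ and $F=0$, so that $u(t,z)=|z|^2$ solves (\ref{flow}). Let $\Psi$ be either
\begin{enumerate}
\item[(i)] $\Psi(s)=e^{\Phi(s^-)}$, where $\Phi$ is any weight with $\int_1^\infty ds/\Phi(s)=\infty$, or
\item[(ii)] $\Psi(s)=W(|s|)e^{|s|}$, where $W$ is any weight with $\int_1^\infty W(s)s^{-3/2}ds<\infty$.
\end{enumerate}
Then there are infinitely many solutions $v\in\Pac(\Omega_T)$ of (\ref{flow}) such that
\begin{itemize}
\item $v\in C^\alpha(\overline{\Omega_T})$ for all $\alpha<1$, and $v(\cdot,z)$ is absolutely continuous on $[0,T]$ for every $z\in\Omega$,
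\item $\Psi(\partial_tv)\in L^1(\Omega_T,dt\wedge dV)$,
\item $v=u$ on $(\{0\}\times\Omega)\cup([0,T]\times\partial\Omega)$, but $v<u$ at some point of $\Omega_T$.
\end{itemize}
\end{theorem}

\begin{remark}
If $u$ and $v$ have Cauchy-Dirichlet data $h_1\leq h_2$, then (b) and (c) hold. So Theorem \ref{main} contains Theorem \ref{kang}. It removes the Lipschitz and semi-concavity conditions, the condition on $\partial_th_1$, the pseudoconvexity of $\Omega$, the hypothesis on $\mu$ and the regularity of $F$. The potentials are still assumed to be bounded.

For $\Phi(s)=(1+s)\log^\gamma(2+s)$, the principle holds exactly when $\gamma>1$. For $W(s)=(1+s)^\gamma$ with $\gamma\geq0$, it holds exactly when $\gamma\geq1/2$. In particular it fails for potentials with $\partial_tv\in\bigcap_{p<\infty}L^p$.
\end{remark}

Applying Theorem \ref{main} in both directions gives the following.

\begin{corollary}\label{uniqueness}
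Let $U\in\Pac(\Omega_T)$ be a solution of (\ref{flow}) and (\ref{data}) which satisfies (A) or (B). Then every solution $v\in\Pac(\Omega_T)$ with the same data satisfies $v\leq U$, and $v=U$ if $v$ satisfies (A) or (B).
\end{corollary}

For the data covered by the existence theorems of \cite{GLZ21a,Ka25}, one can take for $U$ the solution constructed there. For such data, a solution satisfying (A) or (B) is therefore automatically Lipschitz and semi-concave in time.

We close with some background and the origin of the methods. Weak Monge-Amp\`ere flows arise from the K\"ahler-Ricci flow \cite{Cao85} on singular varieties \cite{ST17}. They have been studied by viscosity methods \cite{EGZ15} and by parabolic versions \cite{GLZ20,GLZ21a} of the theory of Bedford and Taylor \cite{BT82}. In \cite{GLZ21b} the Lipschitz condition is removed for subsolutions when the density is continuous, while the results on supersolutions assume semi-concavity. The recent comparison principles of Kang \cite{Ka26} on compact K\"ahler manifolds and of Sun \cite{Sun26} for Hessian flows assume that both functions are semi-concave.

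We prove Theorem \ref{main} by showing that the energy of the plurisubharmonic envelope of $\min(v-u,0)$ does not increase in time. Differentiating the energy of an envelope is an idea of Berman and Boucksom \cite{BB10}, envelopes were applied to supersolutions in \cite{GLZ19}, and the argument is related to the parabolic Aleksandrov-Bakelman estimate \cite{Ts85}. The difficulty is that this energy need not be absolutely continuous. We handle it by a one-sided truncation in time, in the spirit of Lipschitz truncation \cite{AF84}. An integral condition similar to (A) is known to be sharp for mappings of finite distortion \cite{KKMOZ03}. The averaging of subsolutions in time and the barrier at $t=0$ are adapted from \cite{GLZ21a,Ka25b}. Theorem \ref{sharp} is proved by convex integration \cite{MS03} along a staircase laminate. This device is due to Faraco \cite{Fa03}, and it was used for very weak solutions of elliptic equations in \cite{AFS08,CT22,SS26}.

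\medskip
\textbf{Organization.} Section 2 contains the facts on envelopes that we need and a truncated energy inequality. In Section 3 we remove the truncation under (A) or (B), study supersolutions near $t=0$, and prove Theorem \ref{main}. Theorem \ref{sharp} is proved in Section 4.

\section{Parabolic Monge-Amp\`ere Operator and Envelopes}
Fix a ball $\B=\{|z|<R\}$ containing $\overline\Omega$. Let $\mathcal{E}_0$ be the class of bounded plurisubharmonic functions on $\B$ which tend to $0$ at $\partial\B$ and have finite Monge-Amp\`ere mass. For $\psi\in\mathcal{E}_0$ put
\begin{align*}
E(\psi)=\frac1{n+1}\int_{\B}(-\psi)(dd^c\psi)^n.
\end{align*}
This is non-negative and vanishes only for $\psi=0$. We use the following standard facts, for which we refer to \cite{BT82,Ce98,GZ17}.
\begin{enumerate}
\item[(P1)] If $\psi\leq\psi'$ are bounded and plurisubharmonic, then $(dd^c\psi)^n\leq(dd^c\psi')^n$ on the set $\{\psi=\psi'\}$.
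\item[(P2)] If $\psi\in\mathcal{E}_0$, $\psi'\in PSH(\B)$ and $\psi\leq\psi'\leq0$, then $\psi'\in\mathcal{E}_0$ and $\int_\B(dd^c\psi')^n\leq\int_\B(dd^c\psi)^n$.
\item[(P3)] If $\psi,\psi'\in\mathcal{E}_0$, then $E(\psi)-E(\psi')\leq\int_\B(\psi'-\psi)(dd^c\psi)^n$.
\item[(P4)] If $w_j$ and $\psi_j$ are uniformly bounded sequences in $PSH(\Omega)$ and $K\subset\Omega$ is compact, then $\int_K(w_j-\limsup_kw_k)^+(dd^c\psi_j)^n\to0$.
\end{enumerate}
Here (P1) is a case of Demailly's inequality for a maximum, and (P3) expresses the convexity of $E$. For (P4), note that $(\sup_{k\geq j}w_k)^*$ decreases, and hence converges in capacity, to a function which equals $\limsup_kw_k$ outside a pluripolar set.

\begin{definition}
Let $u,v\in PSH(\Omega)\cap L^\infty(\Omega)$ satisfy $\{v<u\}\Subset\Omega$. The \textit{obstacle} of $(u,v)$ is the function $f$ equal to $\min(v-u,0)$ on $\Omega$ and to $0$ on $\B\setminus\Omega$. Its \textit{envelope} is $P(f)=(\sup\{\varphi\in PSH(\B):\varphi\leq f\})^*$.
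\end{definition}

\begin{lemma}\label{envelope}
The envelope $\psi=P(f)$ belongs to $\mathcal{E}_0$ and satisfies $\psi\leq f$. Its supremum norm and total mass are bounded in terms of $\sup|f|$, $\Omega$ and $\B$. The measure $(dd^c\psi)^n$ is carried by $D=\{\psi=f<0\}$, and
\begin{align}\label{contact}
(dd^c\psi)^n+\mathbf{1}_D(dd^cu)^n\leq\mathbf{1}_D(dd^cv)^n\quad\text{in }\Omega.
\end{align}
If $f'$ is the obstacle of another pair, then
\begin{align}\label{stability}
E(P(f))-E(P(f'))\leq\int_\B(f'-f)(dd^cP(f))^n.
\end{align}
\end{lemma}
\begin{proof}
We have $A(|z|^2-R^2)\leq\psi\leq0$ for a constant $A$ with the stated dependence, so (P2) applies. The inequality $\psi+u\leq v$ holds a.e. in $\Omega$, and hence everywhere. Thus $\psi\leq f$.

Choose an open set $U$ with $\{v<u\}\Subset U\Subset\Omega$ and smooth plurisubharmonic functions $v_j\downarrow v$ on $U$. Let $f_j=\min(v_j-u,0)$ on $U$ and $f_j=0$ elsewhere. Then $f_j$ is lower semi-continuous, $\psi_j:=P(f_j)\leq f_j$, and $\psi_j\downarrow\psi$. By balayage, $(dd^c\psi_j)^n$ vanishes on the open set $\{\psi_j<f_j\}$. It follows that $(f-\psi_k)^+(dd^c\psi_j)^n=0$ for $j\geq k$. Since $(f-\psi_k)^+$ is bounded and quasi-continuous, we may let $j\to\infty$ by \cite{BT87}. Letting then $k\to\infty$, we see that $(dd^c\psi)^n$ is carried by $\{\psi=f\}$. As either $\psi\equiv0$ or $\psi<0$ on $\B$, it is carried by $D$.

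Finally, $\psi+u\leq v$ with equality on $D$, so (P1) gives (\ref{contact}). Inequality (\ref{stability}) follows from (P3), since $P(f')\leq f'$ and $P(f)=f$ on $D$.
\end{proof}

For an interval $I$, let $\Pc(I\times\Omega)$ be the set of bounded functions on $I\times\Omega$ which are plurisubharmonic in $z$ and continuous in $t$. Such functions are Borel. Let $\Pac(I\times\Omega)$ be the subset of those which, for $\mu$-a.e. $z$, are absolutely continuous on compact subintervals of $I$.

Let $w$ be a bounded Borel function on $I\times\Omega$ with plurisubharmonic slices. Regularization in $z$ shows that $t\mapsto\int\chi(dd^cw_t)^n$ is Borel for every test function $\chi$, and this function is bounded by the Chern-Levine-Nirenberg inequality. Hence, as in \cite{GLZ21a,GLZ21b}, the formula
\begin{align*}
\int G\,dt\wedge(dd^cw)^n=\int_Idt\int_\Omega G(t,\cdot)(dd^cw_t)^n,\qquad G\geq0\text{ Borel},
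\end{align*}
defines a Radon measure. By the Radon-Nikodym theorem and a countable family of test functions, each of the two inequalities in (\ref{flow}) is equivalent to the same inequality on the slice at time $t$ for a.e. $t$.

Now let $I=[t_0,t_1]$, and let $u,v\in\Pc(I\times\Omega)$ satisfy
\begin{align}\label{support}
\{v<u\}\subset I\times K\quad\text{for some compact }K\subset\Omega.
\end{align}
Let $f_t$ be the obstacle of $(u_t,v_t)$, and put
\begin{align}\label{notation}
\psi_t=P(f_t),\qquad H(t)=E(\psi_t),\qquad\sigma=dt\wedge(dd^c\psi)^n.
\end{align}
We must check that $\psi$ is Borel. As $s\to t$, any $L^1$ cluster point of $\psi_s$ lies below $f_t$, and hence below $\psi_t$. So $t\mapsto\int\chi\psi_tdV$ is upper semi-continuous for every test function $\chi\geq0$. The regularizations of $\psi$ in $z$ are therefore Borel, and so is their limit $\psi$. The measure $\sigma$ is finite and carried by $\{v<u\}$. For $t>t_0$ we define the Borel functions
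\begin{align*}
M(t,z)=\sup_{t_0\leq s<t}\frac{(f(s,z)-f(t,z))^+}{t-s},\qquad
\dini f(t,z)=\liminf_{s\uparrow t}\frac{f(t,z)-f(s,z)}{t-s}.
\end{align*}
Note that $\dini f\geq-M$. The next lemma involves neither $\mu$ nor the equation.

\begin{lemma}\label{truncation}
There is a bounded function $r(S)$, tending to $0$ as $S\to\infty$, such that for all $S>0$
\begin{align}\label{truncated}
H(t_1)-H(t_0)+\int_{\{M<S\}}\dini f\,d\sigma\leq S\,\sigma(\{M\geq S\})+r(S).
\end{align}
\end{lemma}
\begin{proof}
Define
\begin{align*}
f^S_t=\sup_{t_0\leq s\leq t}\big(f_s-S(t-s)\big),\qquad
\psi^S_t=\Big(\sup_{t_0\leq s\leq t}\big(\psi_s-S(t-s)\big)\Big)^*.
\end{align*}
Then $\psi_t\leq\psi^S_t\leq0$, so $\psi^S_t\in\mathcal{E}_0$, and $\psi^S_t\leq f^S_t$ outside a pluripolar set. Put $k(t)=E(\psi^S_t)$, so that $k(t_0)=H(t_0)$. For $t_0\leq t-\eps<t\leq t_1$, (P3) and (P2) give
\begin{align*}
k(t)-k(t-\eps)\leq S\eps\int_\B(dd^c\psi_t)^n-\int_\B(\psi^S_t-\psi^S_{t-\eps}+S\eps)(dd^c\psi^S_t)^n.
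\end{align*}
The last integrand is non-negative. Hence $k(t)-CSt$ is non-increasing for some constant $C$. In particular $k$ is differentiable a.e., and
\begin{align}\label{monotone}
k(t_1)-k(t_0)\leq\int_{t_0}^{t_1}k'(t)dt.
\end{align}

Let $G_t=\{\psi_t=f_t\}\cap\{M(t,\cdot)<S\}$. On $G_t$ we have $f^S_t=f_t$, and so $\psi^S_t=\psi_t=f_t$ there outside a pluripolar set. By (P1), $(dd^c\psi^S_t)^n\geq\mathbf{1}_{G_t}(dd^c\psi_t)^n$. Therefore
\begin{align}\label{quotient}
\frac{k(t)-k(t-\eps)}{\eps}\leq S\int_\B(dd^c\psi_t)^n-\int_{G_t}\Big(\frac{f_t-f^S_{t-\eps}}{\eps}+S\Big)(dd^c\psi_t)^n,
\end{align}
and the last integrand is again non-negative.

We claim that $\liminf_{\eps\to0+}(f_t-f^S_{t-\eps})/\eps\geq\dini f$ at each point $(t,z)$ where $M<S$. We omit $z$ from the notation. Take $d$ with $-S<d<\dini f$, and $\eps_0>0$ such that $f_s\leq f_t-d(t-s)$ whenever $0\leq t-s\leq\eps_0$. For $t_0\leq s\leq t-\eps$ we have
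\begin{align*}
f_s-S(t-\eps-s)\leq f_t+S\eps-
\begin{cases}
(S+d)\eps&\text{if }t-s\leq\eps_0,\\
(S-M)\eps_0&\text{if }t-s>\eps_0.
\end{cases}
\end{align*}
So $f^S_{t-\eps}\leq f_t-d\eps$ for small $\eps$, which proves the claim.

We apply Fatou's lemma in (\ref{quotient}). Since $(dd^c\psi_t)^n$ is carried by $\{\psi_t=f_t\}$, we obtain for a.e. $t$
\begin{align*}
k'(t)+\int_{\{M(t,\cdot)<S\}}\dini f\,(dd^c\psi_t)^n\leq S\int_{\{M(t,\cdot)\geq S\}}(dd^c\psi_t)^n.
\end{align*}
We integrate this and use (\ref{monotone}). It remains to note that, by (P3),
\begin{align*}
H(t_1)-k(t_1)\leq\int_\B(f^S_{t_1}-f_{t_1})(dd^c\psi_{t_1})^n=:r(S).
\end{align*}
Since $f$ is continuous in $t$, the function $f^S_{t_1}-f_{t_1}$ tends to $0$ pointwise and boundedly as $S\to\infty$. Hence $r$ is bounded and $r(S)\to0$.
\end{proof}

\begin{remark}
If $u-v$ is uniformly Lipschitz in $t$, then $M$ is bounded, and the right-hand side of (\ref{truncated}) tends to $0$. In this case (\ref{contact}) shows that $H(t_1)\leq H(t_0)$ as soon as $(dd^cv_t)^n\leq(dd^cu_t)^n$ on $\{v<u,\ \dini(v-u)<0\}$ for a.e. $t$. Without a Lipschitz bound, the whole problem is to control $S\,\sigma(\{M\geq S\})$.
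\end{remark}

\section{A Sharp Comparison Principle}
In this section $m$ denotes the measure $dt\wedge d\mu$, and $C$ denotes constants which may change from line to line. For weights $\Phi$ and $W$, dyadic decomposition gives
\begin{equation}\label{dyadic}
\begin{aligned}
\int_1^\infty\frac{ds}{\Phi(s)}<\infty&\iff\sum_{j\geq0}\frac{2^j}{\Phi(2^j)}<\infty,\\
\int_1^\infty\frac{W(s)}{s^{3/2}}\,ds<\infty&\iff\sum_{j\geq0}\frac{W(2^j)}{2^{j/2}}<\infty.
\end{aligned}
\end{equation}
In particular $s/\Phi(s)\to0$ when the first integral converges.

\subsection{Time averages of subsolutions}
We use Dinew's inequality \cite[Theorem 1.3]{Di09} in the following form. Suppose that $\mu$ vanishes on pluripolar sets, and that bounded plurisubharmonic functions $w_1,\dots,w_n$ satisfy $(dd^cw_j)^n\geq b_j\mu$ with $0\leq b_j\in L^1_{loc}(\mu)$. Then
\begin{align*}
dd^cw_1\wedge\dots\wedge dd^cw_n\geq(b_1\cdots b_n)^{1/n}\mu.
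\end{align*}
For a function $w$ of $(t,z)$ we write $w^\eps(t,z)=\eps^{-1}\int_t^{t+\eps}w(s,z)ds$.

\begin{lemma}\label{average}
Let $I=[t_0,t_2]$ and $u\in\Pac(I\times\Omega)$. Suppose that $(dd^cu_t)^n\geq e^{\partial_tu+g}\mu$ for a.e. $t$, where $g$ is a bounded Borel function. Then, for $0<\eps<t_2-t_0$, the function $u^\eps$ belongs to $\Pc([t_0,t_2-\eps]\times\Omega)$, is uniformly Lipschitz in $t$, and satisfies
\begin{align}\label{averaged}
(dd^cu^\eps_t)^n\geq e^{\partial_tu^\eps+g^\eps}\mu\quad\text{for all }t\in[t_0,t_2-\eps].
\end{align}
In particular, there is a bounded plurisubharmonic $\varphi\leq0$ on $\Omega$ with $(dd^c\varphi)^n\geq\mu$.
\end{lemma}
\begin{proof}
The slices of $u^\eps$ are plurisubharmonic, and $\partial_tu^\eps=(u_{t+\eps}-u_t)/\eps$ is bounded. For $\mu$-a.e. $z$ this derivative equals $(\partial_tu)^\eps$. The measure $\mu$ is absolutely continuous with respect to $(dd^cu_t)^n$ for a.e. $t$, so it vanishes on pluripolar sets. We have
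\begin{align*}
(dd^cu^\eps_t)^n=\eps^{-n}\int_{[t,t+\eps]^n}dd^cu_{s_1}\wedge\dots\wedge dd^cu_{s_n}\,ds_1\cdots ds_n.
\end{align*}
Indeed, this is clear after regularization in $z$, and it passes to the limit by the Bedford-Taylor convergence theorem and the Chern-Levine-Nirenberg inequality. The inequalities of Dinew and Jensen now give
\begin{align*}
(dd^cu^\eps_t)^n\geq\Big(\big(e^{(\partial_tu+g)/n}\big)^\eps\Big)^n\mu\geq e^{\partial_tu^\eps+g^\eps}\mu.
\end{align*}
The exponent on the right is bounded, so we may take for $\varphi$ a large multiple of $u^\eps_{t_0}-\sup u$.
\end{proof}

\subsection{Removing the truncation}
The two thresholds come from the following lemma in one real variable.

\begin{lemma}\label{tails}
Let $\lambda$ be a finite Borel measure on $[0,\infty)$ and $\tau(S)=\lambda([S,\infty))$. Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing, and suppose that
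\begin{align}\label{tail inequality}
\int_{[0,S)}\omega\,d\lambda\leq C_0+S\tau(S)\quad\text{for all }S>0.
\end{align}
Assume that either
\begin{enumerate}
\item[(i)] $\omega$ is a weight with $\int_1^\infty ds/\omega(s)<\infty$, or
\item[(ii)] $\omega(s)=s-2\log(1+s/2)$, and $\int W_1d\lambda<\infty$ for some non-decreasing $W_1\geq0$ with $\int_1^\infty W_1(s)s^{-3/2}ds=\infty$.
\end{enumerate}
Then $S\tau(S)\to0$ as $S\to\infty$.
\end{lemma}
\begin{proof}
In both cases $s\leq C\omega(s)$ for large $s$, so it is enough to prove that $\int\omega\,d\lambda<\infty$. Suppose that this integral diverges. Then $\tau>0$ everywhere.

In case (i), choose $S_0$ so large that
\begin{align*}
\int_{[0,S_0)}\omega\,d\lambda\geq C_0\quad\text{and}\quad\sum_{j\geq0}\frac{2^{j+1}S_0}{\omega(2^jS_0)}\leq4\int_{S_0/2}^\infty\frac{ds}{\omega(s)}<1.
\end{align*}
For $S=2^jS_0$, inequality (\ref{tail inequality}) at $2S$ gives
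\begin{align*}
\omega(S)\lambda([S,2S))\leq\int_{[S_0,2S)}\omega\,d\lambda\leq2S\tau(2S)\leq2S\tau(S_0).
\end{align*}
Dividing by $\omega(S)$ and summing over $j$, we get $\tau(S_0)<\tau(S_0)$, a contradiction.

In case (ii) we have $\omega(s)\leq s$ and $\omega'(s)=s/(s+2)$. By (\ref{tail inequality}),
\begin{align*}
Y(S):=\int_0^S\omega'\tau\,ds-C_0=\int_{[0,S)}\omega\,d\lambda+\omega(S)\tau(S)-C_0\leq2S\tau(S).
\end{align*}
Hence $Y'\geq Y/(2(S+2))$ a.e., that is, $Y(S)/\sqrt{S+2}$ is non-decreasing. Since $Y$ is eventually positive, there are $c,S_0>0$ such that
\begin{align*}
\tau(S)\geq\frac{Y(S)}{2S}\geq c\int_S^\infty s^{-3/2}ds\quad\text{for }S\geq S_0.
\end{align*}
The non-empty superlevel sets of $W_1$ are half-lines. It follows that $\int W_1d\lambda\geq c\int_{S_0}^\infty W_1(s)s^{-3/2}ds=\infty$, again a contradiction.
\end{proof}

For a compact interval $I$, we say that $v\in\Pac(I\times\Omega)$ satisfies (A) or (B) if the corresponding function is $m$-integrable on $I\times K$ for every compact $K\subset\Omega$.

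\begin{lemma}\label{energy inequality}
Let $I=[t_0,t_1]$. Let $u\in\Pc(I\times\Omega)$ be uniformly Lipschitz in $t$. Let $v\in\Pac(I\times\Omega)$ satisfy (A) or (B), and $(dd^cv_t)^n\leq Ce^{\partial_tv}\mu$ for a.e. $t$. Assume (\ref{support}). Then, in the notation (\ref{notation}), $\sigma=\beta m$ for some $\beta\in L^1(I\times K,m)$, and
\begin{align*}
H(t_1)-H(t_0)\leq\int(\partial_tu-\partial_tv)^+d\sigma.
\end{align*}
\end{lemma}
\begin{proof}
We work on $I\times K$, where $m$ is finite. By (\ref{contact}), $\sigma=\beta m$ with $\beta\leq Ce^{\partial_tv}$. Since $\sigma$ is carried by $\{v<u\}$,
\begin{align}\label{entropy}
\dini f=\partial_tv-\partial_tu\geq\log\beta-C\quad\sigma\text{-a.e.}
\end{align}

Let $\kappa$ be the Lipschitz constant of $u$, $c=\kappa+1$ and $q=(\partial_tv)^-$. For $\mu$-a.e. $z$, all $t'<t$ and all integers $j\geq0$,
\begin{align*}
f(t',z)-f(t,z)\leq(j+\kappa)(t-t')+\int_{t'}^t(q(s,z)-j)^+ds.
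\end{align*}
The weak type $(1,1)$ inequality for the maximal function in the variable $t$ gives
\begin{align}\label{weak type}
m(\{M>j+c\})\leq C\int(q-j)^+dm.
\end{align}

Suppose that (A) holds. Then $q\leq Ce^{\Phi(q)/2}$, and so $(q-j)^+\leq Ce^{\Phi(q)-\Phi(j)/2}$. The right-hand side of (\ref{weak type}) is thus at most $Ce^{-\Phi(j)/2}$. In this case we put $\omega(s)=\frac14\Phi((s-c-1)^+)$.

Suppose that (B) holds. Then $(q-j)^+\leq e^{q-j}$, and the right-hand side of (\ref{weak type}) is at most $Ce^{-j}$. In this case we put $\omega(s)=s-2\log(1+s/2)$.

In both cases $M$ is finite $m$-a.e. The integral of $e^{\omega(M)}$ over $\{j+c<M\leq j+c+1\}$ is at most $Ce^{-\Phi(j)/4}$ in the first case and $C(1+j)^{-2}$ in the second. Hence $e^{\omega(M)}\in L^1(m)$. We combine Young's inequality $\beta\omega(M)\leq\beta\log\beta+e^{\omega(M)}$ with (\ref{entropy}) and Lemma \ref{truncation}. This yields
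\begin{align*}
\int_{\{M<S\}}\omega(M)d\sigma\leq C+\int_{\{M<S\}}\dini f\,d\sigma\leq C_0+S\,\sigma(\{M\geq S\}),
\end{align*}
with $C_0$ independent of $S$. So the image $\lambda$ of $\sigma$ under $M$ satisfies (\ref{tail inequality}).

Under (A), hypothesis (i) of Lemma \ref{tails} holds. Under (B), put $W_1(s)=\min(W(s/2),\sqrt s)$. By (\ref{dyadic}), $\int_1^\infty W_1(s)s^{-3/2}ds=\infty$. Considering separately the cases $\partial_tv\leq M/2$ and $\partial_tv>M/2$, we find
\begin{align*}
W_1(M)\beta\leq C\sqrt M\,e^{M/2}+CW(|\partial_tv|)e^{|\partial_tv|}\in L^1(m).
\end{align*}
So hypothesis (ii) holds. In both cases $S\,\sigma(\{M\geq S\})\to0$, and the lemma follows by letting $S\to\infty$ in (\ref{truncated}).
\end{proof}

We now use the equation for $u$, and drop the Lipschitz condition.

\begin{lemma}\label{decrease}
Let $I=[t_0,t_2]$ and $u,v\in\Pac(I\times\Omega)$. Let $g_1,g_2$ be bounded Borel functions on $I\times\Omega$. Assume that
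\begin{enumerate}
\item[(a)] $(dd^cu_t)^n\geq e^{\partial_tu+g_1}\mu$ and $(dd^cv_t)^n\leq e^{\partial_tv+g_2}\mu$ for a.e. $t$,
\item[(b)] $g_2\leq g_1$ on $\{v<u\}$,
\item[(c)] $\limsup u\leq\liminf v$ at each point of $I\times\partial\Omega$,
\item[(d)] $v$ satisfies (A) or (B).
\end{enumerate}
Let $\delta>0$, and let $H$ be the function (\ref{notation}) of the pair $(u,v+\delta)$. Then $H(t_1)\leq H(t_0)$ for all $t_1\in(t_0,t_2)$.
\end{lemma}
\begin{proof}
By (c) and compactness, there are a compact $K\subset\Omega$ and $0<\eps_0<t_2-t_1$ such that $u(s,z)\leq v(t,z)+\delta$ whenever $z\notin K$ and $|s-t|\leq\eps_0$. Thus, for $\eps<\eps_0$, the pairs $(u,v+\delta)$ and $(u^\eps,v+\delta)$ satisfy (\ref{support}) on $[t_0,t_1]$. Let $f,\psi$ be the obstacle and envelope of the first pair. Let $f_\eps$, $\psi_\eps$, $H_\eps$ and $\sigma_\eps=\beta m$ be the objects attached to the second.

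By (\ref{contact}) and (\ref{averaged}), at $m$-a.e. point of $\{\beta>0\}$ we have $v+\delta<u^\eps$ and
\begin{align*}
\beta+e^{\partial_tu^\eps+g_1^\eps}\leq e^{\partial_tv+g_2}.
\end{align*}
At such a point $\partial_tu^\eps-\partial_tv\leq g_2-g_1^\eps$. If moreover $\partial_tu^\eps>\partial_tv$, then $\beta\leq Ce^{\partial_tu^\eps}\leq C(e^{\partial_tu})^\eps$. Hence Lemma \ref{energy inequality} gives
\begin{align*}
H_\eps(t_1)-H_\eps(t_0)\leq C\int_{[t_0,t_1]\times K}\mathbf{1}_{\{v+\delta<u^\eps\}}(g_2-g_1^\eps)^+\,(e^{\partial_tu})^\eps\,dm,
\end{align*}
with $C$ independent of $\eps$. By (a) and the Chern-Levine-Nirenberg inequality, $e^{\partial_tu}\in L^1(I\times K,m)$. So $(e^{\partial_tu})^\eps$ converges in $L^1([t_0,t_1]\times K,m)$ as $\eps\to0$. The remaining factor is bounded. It tends to $0$ a.e., by (b) and because $u^\eps\to u$ everywhere and $g_1^\eps\to g_1$ a.e. Therefore the right-hand side tends to $0$.

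Finally, (\ref{stability}) gives
\begin{align*}
H(t_1)-H_\eps(t_1)&\leq\int_K|u^\eps_{t_1}-u_{t_1}|\,(dd^c\psi_{t_1})^n,\\
H_\eps(t_0)-H(t_0)&\leq\int_K(u^\eps_{t_0}-u_{t_0})^+\,(dd^c\psi_\eps(t_0,\cdot))^n.
\end{align*}
Along a sequence $\eps\to0$, the first integral tends to $0$ by dominated convergence, and the second by (P4). Adding the three estimates completes the proof.
\end{proof}

\subsection{Supersolutions near the initial time}
The barrier in the next proof is the one used in \cite{GLZ21a,Ka25b}.

\begin{lemma}\label{initial}
Suppose that $\mu\leq(dd^c\varphi)^n$ for a bounded plurisubharmonic $\varphi\leq0$. Let $v\in\Pac(\Omega_T)$ be a supersolution of (\ref{flow}) which satisfies (A) or (B) and has a limit $h$ at each point of $[0,T)\times\partial\Omega$. Then there is a function $\eta$ with $\lim_{t\to0+}\eta(t)=0$ such that
\begin{align*}
v(t,z)\geq v(s,z)-\eta(t)\quad\text{for all }0<s<t<\tfrac12\min(1,T)\text{ and }z\in\Omega.
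\end{align*}
\end{lemma}
\begin{proof}
Let $C_0=\sup|F(t,z,v)|$. Being a limit, $h$ is continuous. Hence
\begin{align*}
\vartheta(t):=\sup\{|h(\tau,\zeta)-h(\tau',\zeta)|:\tau,\tau'\in[0,2t],\ \zeta\in\partial\Omega\}
\end{align*}
tends to $0$ with $t$. Fix $0<s<t_1<\frac12\min(1,T)$, and define on $[s,2t_1]\times\Omega$
\begin{align*}
U(t,z)=v(s,z)-\vartheta(t_1)+(t-s)\big(\varphi(z)-C_0+n\log(t-s)-n\big).
\end{align*}
Then $U\in\Pac([s,2t_1]\times\Omega)$, $U\leq v_s-\vartheta(t_1)$, and
\begin{align*}
(dd^cU_t)^n\geq(t-s)^n\mu\geq e^{\partial_tU+C_0}\mu.
\end{align*}
So Lemma \ref{decrease} applies to $U$ and $v$ with $g_1=g_2=C_0$. For every $\delta>0$ we have $H(s)=0$, and hence $H(t_1)=0$. This means that $\psi_{t_1}=0$, so that $U_{t_1}\leq v_{t_1}+\delta$. We let $\delta\to0$ and take
\begin{align*}
\eta(t)=\vartheta(t)+\sup_{0<x\leq t}x\big(\|\varphi\|_{L^\infty}+C_0+n-n\log x\big).
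\end{align*}
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the constant in the assumption on $F$, for an interval containing the values of $u$ and $v$. Put
\begin{align*}
N(t)=\sup_{(0,t]\times\Omega}(u-v)^+,\qquad w(t,z)=u(t,z)-L\int_0^tN(s)ds.
\end{align*}
It is enough to prove that $w\leq v$. Indeed, this gives $N(t)\leq L\int_0^tN(s)ds$, and then $N=0$ by Gronwall's lemma.

The pair $(w,v)$ satisfies hypothesis (a) of Lemma \ref{decrease} with
\begin{align*}
g_1=F(t,z,u)+LN(t),\qquad g_2=F(t,z,v).
\end{align*}
On $\{v<w\}$ we have $v<u$, so $g_2\leq F(t,z,u)+L(u-v)\leq g_1$. Hypotheses (c) and (d) of that lemma hold on every compact subinterval of $(0,T)$. Fix $\delta>0$, and let $\psi$ and $H$ be attached to the pair $(w,v+\delta)$. By Lemma \ref{decrease}, $H$ is non-increasing on $(0,T)$. We shall show that $H(t_j)\to0$ for a sequence $t_j\to0$. Then $H\equiv0$, so $w\leq v+\delta$, and we are done since $\delta$ is arbitrary.

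Put $v_0=\limsup_{s\to0+}v_s$. By Lemma \ref{average} we may apply Lemma \ref{initial}, which gives $v_t\geq v_0-\eta(t)$ for small $t$. By the Chern-Levine-Nirenberg inequality, $e^{\partial_tw}$ is $m$-integrable on $(0,T)\times K$ for every compact $K\subset\Omega$. Hence, for $\mu$-a.e. $z$, the function
\begin{align*}
t\mapsto w(t,z)-\int_0^t(\partial_tw(s,z))^+ds
\end{align*}
is bounded and non-increasing. So $w_0=\lim_{t\to0+}w_t$ exists $\mu$-a.e., and assumption (c) of the theorem says that $w_0\leq v_0$ $\mu$-a.e.

Choose small times $t_j\downarrow0$ such that $\eta(t_j)\leq\delta$ and $(dd^cv_{t_j})^n$ is absolutely continuous with respect to $\mu$. By (\ref{contact}), the same is true of $(dd^c\psi_{t_j})^n$. By assumption (b) of the theorem, the sets $\{v_{t_j}+\delta<w_{t_j}\}$ lie in one compact set $K\subset\Omega$. Since $v_{t_j}+\delta\geq v_0\geq\limsup_kw_{t_k}$ $\mu$-a.e., Lemma \ref{envelope} gives
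\begin{align*}
(n+1)H(t_j)&=\int_K(w_{t_j}-v_{t_j}-\delta)(dd^c\psi_{t_j})^n\\
&\leq\int_K\big(w_{t_j}-\limsup_kw_{t_k}\big)^+(dd^c\psi_{t_j})^n.
\end{align*}
The last integral tends to $0$ by (P4).
\end{proof}

\section{Failure of the Comparison Principle}
In this section $\mu=dV$, $F=0$ and $Q=\Omega_T$. Integrals and measures of subsets of $Q$ are taken with respect to $dt\wedge dV$. For a smooth function $v$ we write
\begin{align*}
a=\partial_tv,\qquad b=\det(v_{j\bar k}),
\end{align*}
so that (\ref{flow}) reads $b=e^a$. We use the same letters, with primes or indices, for other functions. A \textit{strict subsolution} is a function $v$, smooth in a neighborhood of $\overline Q$, such that $(v_{j\bar k})>0$ and $a<\log b$ in $Q$. Its \textit{defect} is $b-e^a$.

\subsection{Reducing the defect}
Oscillation in $z$ changes $b$ and hardly affects $a$, while oscillation in $t$ does the opposite. We combine the two. Let $\Lambda(s)=s/(1-e^{-s})$, which is increasing on $(0,\infty)$.

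\begin{lemma}\label{step}
Let $v$ be a strict subsolution with $-S+1\leq a<\log b\leq\ell-1$ in $Q$. Put $\theta=\Lambda(\ell+S-1)/\Lambda(\ell+S)<1$. Let $K\subset\Omega$ be compact, $\eps>0$ and $0<\alpha<1$. Then there is a strict subsolution $v'$ such that
\begin{align*}
v'-v\in C_c^\infty(Q),\qquad\|v'-v\|_{C^\alpha}\leq\eps,\qquad-S<a'<\log b'<\ell\text{ in }Q,
\end{align*}
and
\begin{align}
\int(b'-e^{a'})&\leq\theta\int(b-e^a)+\eps,\label{s1}\\
\int|e^{a'}-e^a|+4\int(b'-e^{a'})&\leq4\int(b-e^a)+\eps,\label{s2}\\
\int|a'-a|&\leq(\ell+S)e^{-\ell}\int(b-e^a)+\eps.\label{s3}
\end{align}
These hold for the integrals over $Q$, and also for the integrals in $t\in(0,T)$ at each fixed $z\in K$.
\end{lemma}
\begin{proof}
\textit{Step 1. A splitting into three states.} Define functions on $Q$ with values in $(0,1)$ by
\begin{align*}
p=\frac{b-e^a}{e^\ell-e^a},\qquad q=\frac{\ell-a}{\ell+S}.
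\end{align*}
For a continuous function $G(a,a',b')$ put
\begin{align*}
\overline G=(1-p)\,G(a,a,e^a)+p(1-q)\,G(a,\ell,e^\ell)+pq\,G(a,-S,e^\ell).
\end{align*}
Let $G_1=b'-e^{a'}$, $G_2=|e^{a'}-e^a|+4G_1$ and $G_3=|a'-a|$. We claim that
\begin{align}\label{pointwise}
\overline G_1\leq\theta(b-e^a),\qquad\overline G_2\leq4(b-e^a),\qquad\overline G_3\leq(\ell+S)e^{-\ell}(b-e^a).
\end{align}
The first inequality holds because $\ell-a\leq\ell+S-1$ and
\begin{align*}
\overline G_1=pq(e^\ell-e^{-S})=\frac{\Lambda(\ell-a)}{\Lambda(\ell+S)}(b-e^a).
\end{align*}
For the second, put $r=(1-q)(\ell-a)=q(a+S)$. Since $\ell-a\geq1$,
\begin{align*}
X:=p(1-q)(e^\ell-e^a)\geq(e-1)pre^a,\qquad Y:=pq(e^a-e^{-S})\leq pre^a.
\end{align*}
Hence $X+Y\leq\frac{e}{e-2}(X-Y)\leq4(X-Y)$. As $X-Y=b-e^a-\overline G_1$, we get $\overline G_2=X+Y+4\overline G_1\leq4(b-e^a)$. The third inequality follows from $\overline G_3=2pr$, $r\leq(\ell+S)/4$ and $p\leq2e^{-\ell}(b-e^a)$.

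\textit{Step 2. Smooth profiles.} Let $\rho_\eta$ be the standard mollifier on $\mathbb{R}/\mathbb{Z}$. For $\lambda_-<0<\lambda_+$ put $\nu=\lambda_-/(\lambda_--\lambda_+)\in(0,1)$ and
\begin{align*}
\Gamma_\eta(\lambda_-,\lambda_+;y)=\lambda_-+(\lambda_+-\lambda_-)\int_0^\nu\rho_\eta(y-s)ds.
\end{align*}
This function is smooth in $(\lambda_-,\lambda_+,y)$, takes values in $[\lambda_-,\lambda_+]$, and has mean zero in $y$. It equals $\lambda_+$ for $y\in(\eta,\nu-\eta)$ and $\lambda_-$ for $y\in(\nu+\eta,1-\eta)$. Choose $\chi_\eta\in C^\infty_c(Q)$ with $0\leq\chi_\eta<1$ and $\chi_\eta\to1$ locally uniformly as $\eta\to0$. Define
\begin{align*}
\gamma_1(t,z,y)&=\chi_\eta\,\Gamma_\eta(e^a-b,\ e^\ell-b;\ y),\\
\gamma_2(t,z,y,y')&=\chi_\eta\,\Gamma_\eta(-S-a,\ \log(b+\gamma_1)-a;\ y').
\end{align*}
Since $e^a<b+\gamma_1<e^\ell$, the function $\gamma_2$ is well defined, and
\begin{align}\label{inside}
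-S<a+\gamma_2<\log(b+\gamma_1)<\ell\quad\text{on }Q\times(\mathbb{R}/\mathbb{Z})^2.
\end{align}
As $\eta\to0$, the pair $(a+\gamma_2,b+\gamma_1)$ converges to
\begin{align*}
\begin{cases}
(a,e^a)&\text{on }\{p<y<1,\ 0<y'<1\},\\
(\ell,e^\ell)&\text{on }\{0<y<p,\ 0<y'<1-q\},\\
(-S,e^\ell)&\text{on }\{0<y<p,\ 1-q<y'<1\},
\end{cases}
\end{align*}
locally uniformly on these open subsets of $Q\times(0,1)^2$. Thus the mean of $G_i(a,a+\gamma_2,b+\gamma_1)$ in $(y,y')$ converges to $\overline G_i$, boundedly and locally uniformly on $Q$. By (\ref{pointwise}), we can fix $\eta$ so that (\ref{s1})--(\ref{s3}) hold with $\eps/2$ when the three integrands $G_i(a,a',b')$ are replaced by these means.

\textit{Step 3. Oscillations.} Let $c=\det(v_{j\bar k})_{2\leq j,k\leq n}>0$, with $c=1$ if $n=1$. Since $\gamma_1$ has mean zero in $y$ and $\gamma_2$ has mean zero in $y'$, there are smooth functions $\Theta_1(t,z,y)$ and $\Theta_2(t,z,y,y')$, periodic in $y$ and $y'$ and vanishing for $(t,z)\notin\operatorname{supp}\chi_\eta$, such that
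\begin{align*}
\partial_y^2\Theta_1=4\gamma_1/c,\qquad\partial_{y'}\Theta_2=\gamma_2.
\end{align*}
For a large integer $N$, substitute $y=N(t+\operatorname{Re}z_1)$ and $y'=N^3t$, and put
\begin{align*}
v'=v+N^{-2}\Theta_1(t,z,y)+N^{-3}\Theta_2(t,z,y,y').
\end{align*}
Then, uniformly on $Q$,
\begin{align*}
a'=a+\gamma_2+O(N^{-1}),\qquad v'_{j\bar k}=v_{j\bar k}+\frac{\gamma_1}{c}\delta_{j1}\delta_{k1}+O(N^{-1}).
\end{align*}
The matrix $(v_{j\bar k}+c^{-1}\gamma_1\delta_{j1}\delta_{k1})$ has determinant $b+\gamma_1>0$, and its lower right block of size $n-1$ is that of $(v_{j\bar k})$. So it is positive definite. Outside the compact set $\operatorname{supp}\chi_\eta$ we have $v'=v$. By (\ref{inside}), for large $N$ the function $v'$ is a strict subsolution with $-S<a'<\log b'<\ell$. As $N\to\infty$, the difference $v'-v$ stays bounded in $C^1$ and tends to $0$ uniformly, so it tends to $0$ in $C^\alpha$.

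Finally, for every continuous function $Z$ on $\overline Q\times(\mathbb{R}/\mathbb{Z})^2$,
\begin{align*}
\int_0^TZ\big(t,z,N(t+\operatorname{Re}z_1),N^3t\big)dt\to\int_0^T\!\!\int_0^1\!\!\int_0^1Z(t,z,y,y')\,dy\,dy'dt
\end{align*}
uniformly in $z$. By density it is enough to check this for $Z=Z_0(t,z)e^{2\pi i(jy+ky')}$ with $Z_0$ smooth and $(j,k)\neq(0,0)$. In that case it follows from an integration by parts in $t$, because $|jN+kN^3|\to\infty$. Taking $Z=G_i(a,a+\gamma_2,b+\gamma_1)$, we obtain (\ref{s1})--(\ref{s3}) for large $N$.
\end{proof}

\subsection{Construction of the solutions}
\begin{theorem}\label{iteration}
Let $(\ell_k)_{k\geq1}$ satisfy $\ell_1\geq1$ and $\ell_{k+1}\geq\ell_k+1$. Suppose that
\begin{align*}
\delta_k:=\exp\Big(-\sum_{j=1}^k\frac1{\ell_j+j}\Big)\to0\quad\text{as }k\to\infty.
\end{align*}
Then for every strict subsolution $\underline v$ there is a solution $v\in\Pac(Q)$ of (\ref{flow}) with the following properties. It belongs to $C^\alpha(\overline Q)$ for all $\alpha<1$, it equals $\underline v$ on the whole of $\partial Q$, and $v(\cdot,z)$ is absolutely continuous on $[0,T]$ for every $z\in\Omega$. Moreover $e^{\partial_tv}\in L^1(Q)$, and for all large $k$
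\begin{align}\label{tail bounds}
|\{\partial_tv<-k-1\}|\leq C\ell_ke^{-\ell_k},\qquad\int_{\{\partial_tv>\ell_k+1\}}e^{\partial_tv}\leq C\delta_k.
\end{align}
\end{theorem}
\begin{proof}
Note that $\ell_k\geq k$ and $\delta_k\geq e^{-k/2}$. Choose $k_0\geq1$ such that $v_{k_0}:=\underline v$ satisfies $-k_0<a_{k_0}<\log b_{k_0}<\ell_{k_0}$. Let $(K_k)$ be an exhaustion of $\Omega$ by compact sets. For $k>k_0$, let $v_k$ be obtained from $v_{k-1}$ by Lemma \ref{step} with
\begin{align*}
S=k,\qquad\ell=\ell_k,\qquad K=K_k,\qquad\eps=e^{-\ell_k},\qquad\alpha=1-1/k.
\end{align*}
Then $-k<a_k<\log b_k<\ell_k$, so the lemma can be applied again. The sequence $v_k$ converges in $C^\alpha(\overline Q)$, for every $\alpha<1$, to a function $v$. This function has plurisubharmonic slices and equals $\underline v$ on $\partial Q$.

Put $D_k=\int_Q(b_k-e^{a_k})$ and $s_k=\ell_k+k\geq2k$. The constant $\theta$ at step $k$ is at most $e^{-1/s_k}/(1-e^{1-s_k})$. So (\ref{s1}) gives
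\begin{align*}
\frac{D_k}{\delta_k}\leq\frac1{1-e^{1-2k}}\,\frac{D_{k-1}}{\delta_{k-1}}+e^{-k/2},
\end{align*}
and hence $D_k\leq C\delta_k$. Summing (\ref{s2}) and (\ref{s3}), we obtain
\begin{align}
\sum_{j>k}\int_Q|e^{a_j}-e^{a_{j-1}}|&\leq4D_k+e^{-k}\leq C\delta_k,\label{sum1}\\
\sum_{j>k}\int_Q|a_j-a_{j-1}|&\leq C\sum_{j>k}\ell_je^{-\ell_j}\leq C\ell_ke^{-\ell_k}.\label{sum2}
\end{align}

A given $z\in\Omega$ lies in $K_k$ for all large $k$. By (\ref{s1}) at this point, $\int_0^T(b_k-e^{a_k})(t,z)dt$ is bounded in $k$. By (\ref{s3}) at this point, $a_k(\cdot,z)$ then converges in $L^1(0,T)$. So $v(\cdot,z)$ is absolutely continuous on $[0,T]$, and its derivative is the limit of $a_k(\cdot,z)$.

It now follows from (\ref{sum2}) and (\ref{sum1}) that $a_k\to\partial_tv$ and $e^{a_k}\to e^{\partial_tv}$ in $L^1(Q)$. Since $D_k\to0$, also $b_k\to e^{\partial_tv}$ in $L^1(Q)$. On the other hand $v_k\to v$ uniformly, so $b_k\,dt\wedge dV\to dt\wedge(dd^cv)^n$ weakly by \cite{BT82}. Thus $v$ solves (\ref{flow}).

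On $\{\partial_tv<-k-1\}$ we have $|\partial_tv-a_k|>1$. On $\{\partial_tv>\ell_k+1\}$ we have $e^{\partial_tv}\leq2(e^{\partial_tv}-e^{a_k})$. Hence (\ref{tail bounds}) follows from (\ref{sum2}) and (\ref{sum1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\xi>0$ let
\begin{align*}
\underline v(t,z)=|z|^2+\xi t(|z|^2-1).
\end{align*}
This is a strict subsolution, because $\xi(|z|^2-1)<0<n\log(1+\xi t)$ in $Q$. It equals $u$ when $t=0$ and when $|z|=1$. A solution $v$ given by Theorem \ref{iteration} therefore has the same initial and lateral values as $u$, while $v(T,0)=-\xi T<u(T,0)$. By continuity $v<u$ at some point of $Q$, and different values of $\xi$ give different solutions. It remains to choose $(\ell_k)$.

In case (i), take $\ell_k=k+2\Phi(k+2)$. By (\ref{dyadic}), $\sum_j\min(1,2^j/\Phi(2^j))=\infty$. By Cauchy's condensation test, $\sum_k1/(k+\Phi(k))=\infty$, and so $\delta_k\to0$. From (\ref{tail bounds}) and $\ell e^{-\ell}\leq e^{-\ell/2}$ we get
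\begin{align*}
\int_Qe^{\Phi((\partial_tv)^-)}\leq C+C\sum_{k}e^{\Phi(k+2)}e^{-\ell_k/2}=C+C\sum_ke^{-k/2}<\infty.
\end{align*}

In case (ii), take $\ell_k=k+\sqrt k$. Then $1/(\ell_k+k)=1/(2k)+O(k^{-3/2})$, so $\delta_k\leq Ck^{-1/2}$. The first estimate in (\ref{tail bounds}) gives
\begin{align*}
\int_{\{\partial_tv<-k-1\}}e^{|\partial_tv|}\leq C\sum_{j\geq k}je^{-\sqrt j}\leq Ck^{-1/2}.
\end{align*}
Together with the second estimate, this shows that $\int_{\{|\partial_tv|>s\}}e^{|\partial_tv|}\leq Cs^{-1/2}$ for $s\geq1$. By (\ref{dyadic}),
\begin{align*}
\int_QW(|\partial_tv|)e^{|\partial_tv|}\leq C+C\sum_{j\geq0}W(2^{j+1})2^{-j/2}<\infty.
\end{align*}
This completes the proof.
\end{proof}

\end{document}
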